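\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\ve{\varepsilon}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ind{{\mathbb I}}
\def\ex{{\rm ex}}
\def\var{{\rm var}}
\def\KL{{\rm KL}}
\def\Est{{\sf Est}}
\def\av{{\rm av}}

\begin{document}

\title{Approximating the $k$-SAT partition function\\
on arbitrary hypergraphs with random negations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the partition function of a
$k$-SAT formula on $N$ variables within a factor $e^{\pm\delta}$, with probability
$1-\delta$ and in time polynomial in $N/\delta$. Only the negations have to be
random. The variable sets of the clauses may form \emph{any} hypergraph of maximum
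degree at most $(1-\ve)k2^k\log 2$, provided that $k$ is large and the inverse
temperature $\beta$ is at most $c(\ve)k$. For fixed $\beta>0$ and large $k$, the
algorithm also handles random $k$-SAT up to clause density
$(1-\ve)2^k\log 2/(1-e^{-\beta})$. Montanari and Shah approximated the logarithm of
the partition function of random formulas up to density about $2k^{-1}\log k$, and
conjectured an extension to non-random formulas.

We also show that, when $\beta\to\infty$ with $\beta=o(k)$, the degree threshold for
correlation decay in this model is $k2^k\log 2\,(1+o(1))$.
\end{abstract}

\section{Introduction}

\noindent{\bf Setup and Problem Statement.}
A $k$-SAT formula $F$ on $N$ boolean variables consists of two pieces of data. The
first is a hypergraph $H$, that is, a list of $M$ sets $b\subseteq[N]$ of size $k$,
called clauses. A set may be listed several times, and its copies count as
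different clauses. The second is the choice of negations, which we record as the
unique \emph{pattern} $J_b\in\{0,1\}^b$ that violates $b$. Write $E(x)$ for the
number of clauses with $x_b=J_b$. The partition function and the Boltzmann
distribution at inverse temperature $\beta$ are
\[
Z(\beta,F)=\sum_{x\in\{0,1\}^N}e^{-\beta E(x)},\qquad
\mu(x)=\frac{e^{-\beta E(x)}}{Z(\beta,F)} .
\]
We call $F$ \emph{semirandom} if $H$ is fixed and the patterns are independent and
uniform. This model goes back to Feige's work on refutation \cite{Feige}. In
\emph{random} $k$-SAT of density $\alpha$, the $M=\lfloor\alpha N\rfloor$ clauses of
$H$ are independent and uniform as well. Our question is how many clauses per
variable a semirandom formula may have if $Z(\beta,F)$ is to be approximated in
polynomial time.

\vspace{.1in}
\noindent{\bf Related Previous Work.}
Montanari and Shah \cite{MS} used Belief Propagation to approximate
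$\log Z(\beta,F)$ to any constant relative error. Their theorem concerns random
formulas of density below $\alpha_*(k)\sim 2k^{-1}\log k$, with $\beta$ at most a
small power of $N$. They proposed two extensions, to non-random formulas and to
$\beta=\infty$. Chatterjee et al.\ \cite{CCG} later improved their bound on the
uniqueness threshold. Coja-Oghlan, M\"uller and Ravelomanana \cite{CMR} showed that,
for random formulas at finite $\beta$, Belief Propagation gives $\log Z$ up to
$o(N)$ whenever a replica symmetry condition holds.

Multiplicative approximation has been studied mainly at $\beta=\infty$. For random
formulas, Galanis, Goldberg, Guo and Yang \cite{GGGY} reached densities exponential
in $k$, and Chen, Lonkar, Wang, Yang and Yin \cite{CLW} reached
$2^k/{\rm poly}(k)$. Sampling is now possible up to the reconstruction threshold,
about $2^k\log k/k$ \cite{GSZ,WYYZ}. The work closest to ours is that of He, Li and
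Yang \cite{HLY}. For large $k$, they count solutions in deterministic polynomial
time up to the condensation threshold $2^k\log2-\frac32\log2+o_k(1)$. Their proof
rests on a global bound for overlaps of solutions of the random formula.

For arbitrary hypergraphs the known range is much smaller. The counting local lemma
of Liu, Wang, Yin, Zhang and Zhou \cite{LWY} allows arbitrary negations and degrees
of order $2^{k/2}/k$. With worst-case negations, approximate counting of solutions
is NP-hard at degrees of order $2^{k/2}$ \cite{BGG}.

\vspace{.1in}
\noindent{\bf Overview of Results.}
We show that at positive temperature the hypergraph need not be random. For large
$k$ and $\beta\le ck$, the partition function has a fully polynomial approximation
scheme on every hypergraph of degree at most $(1-\ve)k2^k\log2$
(Theorem~\ref{thm:main}). No assumption is made on girth, expansion, or
intersections of clauses. For comparison, a semirandom formula on a regular
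hypergraph of degree above $k2^k\log 2$ is unsatisfiable with high probability, by
the first moment bound. At fixed $\beta$ our range is larger by the factor
$1/(1-e^{-\beta})$, so it extends past that point. The theorem applies to random
formulas too (Theorem~\ref{thm:random}). Its proof gives exponential decay of
correlations, and we show that the constant $\log2$ is sharp for this property as
$\beta\to\infty$ (Theorem~\ref{thm:decay}). We do not treat $\beta>ck$ or small $k$,
so the results of \cite{MS,HLY} are not special cases of ours.

The algorithm estimates a marginal by deleting the clauses around it and recursing.
As in \cite{HLY}, errors cancel because the negations are independent, and the
estimates are projected at each step. On a general hypergraph, however, atypical
negations create scattered regions in which this recursion may amplify errors.
We prove that every such failure has a \emph{witness}: a set of variables whose
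clauses are exponentially unlikely given the rest of the formula. The algorithm
looks for witnesses by statistical tests and deletes a witness in one step.
Treating rare bad regions separately is an old idea \cite{Beck,GGGY}; here they
cannot be recognized by inspecting their own clauses, and the tests rely on
recursive estimates.

\vspace{.1in}
\noindent{\bf Organization.}
The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:alg} gives
the algorithm and the lemmas that bound its error. The theorems are deduced in
Section~\ref{sec:proofs} and Appendix~\ref{app}. Section~\ref{sec:disc} lists what
remains open.

\section{Preliminaries and Main Results}\label{sec:results}

Logarithms are natural. Given $\ve\in(0,1/2]$, put
\begin{equation}\label{eq:d}
\theta=1-e^{-\beta},\qquad
d=\left\lfloor\frac{(1-\ve)\,k2^k\log2}{\max(\theta,1/k)}\right\rfloor .
\end{equation}
The algorithm receives $\beta$ through $\theta$, which we take to be rational.
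Running times are also polynomial in the length of $\theta$.

Two variables are adjacent if they share a clause, and connectivity and distance
refer to this graph. The degree $\deg_H(v)$ is the number of clauses containing $v$.
Since random formulas have unbounded degrees, we allow a few degrees to exceed $d$.

\begin{df}
The excess of $U\subseteq[N]$ is $\ex(U)=\sum_{v\in U}(\deg_H(v)-d)_+$. The
hypergraph $H$ has essential degree at most $d$ if $\ex(U)\le k^3(|U|+\log N)$ for
every connected set $U$.
\end{df}

In particular, every hypergraph of maximum degree at most $d$ qualifies.

\begin{thm}\label{thm:main}
For every $\ve\in(0,1/2]$ there are $c>0$ and $k_0$ such that, for each $k\ge k_0$,
a deterministic algorithm does the following. Let $\beta\in[0,ck]$ and
$\delta\in(0,1/2)$, and let $F$ be semirandom on any hypergraph of essential degree
at most $d$. In time $(N/\delta)^{O_{k,\ve}(1)}$ the algorithm outputs a number
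$\Phi(\beta,F)$ such that
\[
\prob\big\{|\Phi(\beta,F)-\log Z(\beta,F)|\le\delta\big\}\ge1-\delta .
\]
\end{thm}

\begin{thm}\label{thm:random}
For every $\ve\in(0,1/2]$ there are $c>0$ and $k_0$ such that the following holds
for $k\ge k_0$ and $\beta\in[0,ck]$. If $F$ is a random $k$-SAT formula of density
\[
\alpha\le\frac{(1-\ve)\,2^k\log 2}{\max(1-e^{-\beta},1/k)},
\]
then a deterministic algorithm running in time $(N/\delta)^{O_{k,\ve}(1)}$ computes
$\log Z(\beta,F)$ to additive error $\delta$, with probability at least
$1-\delta-1/N$.
\end{thm}

For a set of clauses $B\subseteq H$, let $\mu_B$ be the Boltzmann distribution of
the subformula $B$. We write $\nu^S$ for the marginal of a measure $\nu$ on
$\{0,1\}^S$, regarded as a vector, and $\|\cdot\|$ for the Euclidean norm. Let
$H(S,r)$ consist of the clauses that contain a variable within distance $r$ of $S$.

\begin{df}
Let $\rho_r(\Delta)$ be the supremum of $\E\|\mu_H^S-\mu_{H(S,r)}^S\|$ over all
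semirandom formulas of maximum degree at most $\Delta$ and all sets $S$ with
$1\le|S|\le k$. The correlation decay threshold $d_{\rm c}(k,\beta)$ is the supremum
of those $\Delta$ for which $\rho_r(\Delta)\to0$ as $r\to\infty$.
\end{df}

\begin{thm}\label{thm:decay}
For $\ve,k,\beta$ as in Theorem~\ref{thm:main}, we have
$\rho_r(d)\le 2e^{k-\ve r/2000}$ for all integers $r\geq0$. If $\beta_k\to\infty$
and $\beta_k/k\to0$, then
\[
d_{\rm c}(k,\beta_k)=k2^k\log2\,(1+o_k(1)).
\]
\end{thm}

\section{Algorithm and Key Lemmas}\label{sec:alg}

\subsection{Algorithm}

\noindent{\bf Constants.} Fix $\ve$ and set
\[
\xi=\frac{\ve}{8},\qquad \eta=\frac{\ve}{1000},\qquad w=2^{-\ve/4},\qquad
\zeta=w^{\xi k/100},\qquad K=10+\frac1\xi .
\]
Let $n=n(\ve)$ be an integer large enough for the proofs of Lemmas~\ref{lem:crude}
and~\ref{lem:low}. Define $c=c(\ve)$ by $e^{(n+4)ck}=1/\zeta$, so that
\begin{equation}\label{eq:beta}
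e^{(n+4)\beta}\le1/\zeta .
\end{equation}
Throughout, $k$ is sufficiently large in terms of $\ve$. We use freely that $\zeta$
is exponentially small in $k$ and that $\zeta^{100}\ge2^{-k/128}$. Put
$\lambda=\theta/(2^k-\theta)$ and $\gamma=(1-\ve/2)k\log2/d$. Then
\begin{equation}\label{eq:gamma}
2^k\le d\le k^22^k,\qquad \gamma\le2^{1-k},\qquad
\lambda(1+\lambda)\le(1-2\xi)\gamma .
\end{equation}

\noindent{\bf Weights.} Define
\[
\psi_b(x)=1-\theta\,\ind(x_b=J_b),\quad f_b=(1+\lambda)\psi_b,\quad
f_B=\prod_{b\in B}f_b,\quad Z_B=2^{-N}\sum_xf_B(x).
\]
Since $(1+\lambda)\theta2^{-k}=\lambda$, we have $\E f_b(x)=1$ for every $x$.
Let $\deg_B(S)=\sum_{v\in S}\deg_B(v)$ and
\[
W_B(S)=2^{-|S|}\exp\Big\{\frac\gamma k\big(\deg_B(S)-\ex(S)\big)\Big\},
\]
where the excess always refers to $H$. This is the scale against which we measure
the largest atom of $\mu_B^S$. It is a product over $v\in S$, and
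\begin{equation}\label{eq:w}
W_B(v)\le2^{-\ve/2}\le we^{-41\eta}.
\end{equation}

\noindent{\bf Queries and regions.} A \emph{query} is a pair $(B,S)$ with
$B\subseteq H$ and $\emptyset\ne S\subseteq[N]$. It asks for $\mu_B^S$. The
following notions refer to a fixed query.

For a set $U$ of variables, $\partial U$ is the set of clauses of $B$ that meet $U$,
and $B-U=B\setminus\partial U$. For a set $I$ of clauses, $\var(I)$ is their union,
and $R(I)=\var(I)\setminus U$. An \emph{extension} is a set $U\supseteq S$ each of
whose variables is joined to $S$ by a path inside $U$, adjacency being taken in $B$.
The query is \emph{tame} if $\ex(U)\le2^{k/2}|U|$ for every extension. In that case,
for every extension $U$, every $A\subseteq U$ and every $D\subseteq H$,
\begin{equation}\label{eq:tame}
|\partial U|\le2d|U|,\qquad \frac\gamma k\,\ex(U)\le\zeta^{100}|U|,\qquad
W_D(A)\ge2^{-|A|}e^{-\zeta^{100}|U|}.
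\end{equation}

A \emph{region} is a set $U=S\cup\var(I)$, where $I\subseteq B$, $|I|\le|U|/(\xi k)$,
and $I$ can be ordered so that each clause meets $S$ or an earlier clause. Its
\emph{size} is $s(U)=|U|+k$. Every region is an extension, and $S$ is a region.
A set $A$ is \emph{attached} to $U$ if $A=R(I)$ for some $I\subseteq\partial U$ with
$|I|\le|A|/(\xi k)$. The empty set is attached. If $A$ is attached to a region $U$,
then $U\cup A$ is a region.

A \emph{boundary law} for $U$ is a probability measure on the assignments of
$U\cup\var(\partial U)$ under which $x_U$ is uniform and independent of the other
variables. The true boundary law $\nu_U$ is the marginal of $\mu_{B-U}$. We put
$Y_U=\nu_U(f_{\partial U})=Z_B/Z_{B-U}$. For any boundary law $\nu$, let
\[
\Lambda_U(\nu)=\max_{A\ {\rm attached}}
\frac{\|\nu^A\|_\infty}{W_{B-U}(A)\,e^{3\eta|A|}}\ \ge1 .
\]
We call $\nu$ \emph{spread} if $\Lambda_U(\nu)\le\exp(\zeta^{20}s(U))$. The spread
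laws form a polytope.

\vspace{.1in}
\noindent{\bf Arrays.} An \emph{array} $e$ consists of one vector
$e^R\in\R^{\{0,1\}^R}$ for each set of the form $R=R(I)$, $I\subseteq\partial U$.
For $\sigma\in\{0,1\}^U$ and $D\subseteq\partial U$, define
\begin{equation}\label{eq:X}
X_{\sigma,D}(e)=\sum_{I\subseteq D}X_I,\qquad
X_I=\sum_{y\in\{0,1\}^{R(I)}}e^{R(I)}(y)\prod_{b\in I}\big(f_b(\sigma,y)-1\big).
\end{equation}
For $g=\ind(x_A=\tau)f_D$ with $A\subseteq U$, put
$e(g)=2^{-|U|}\sum_{\sigma:\sigma_A=\tau}X_{\sigma,D}(e)$. We identify a boundary
law $\nu$ with the array of its marginals. Expanding the product $f_D$ shows that
$\nu(g)$ is then the expectation of $g$. Note that
\[
|e(g)|\le\bar X_D(e):=2^{-|U|}\sum_\sigma|X_{\sigma,D}(e)| .
\]
We omit the index $D$ when $D=\partial U$. The symbols $\E_U$ and $\prob_U$ refer to
the patterns of $\partial U$, with all other patterns fixed. For $A\subseteq U$, let
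$D_A$ be the set of clauses of $\partial U$ that avoid $U\setminus A$, and let
$g_{A,\tau}=\ind(x_A=\tau)f_{D_A}$.

\vspace{.1in}
\noindent{\bf The recursion.} The procedure $\Est(B,S,L)$ has an integer budget
$L\ge0$ and returns a probability vector on $\{0,1\}^S$. To \emph{expand} an
extension $U$ at cost $s$ means to compute the array
\[
\hat\nu_U^R=\Est(B-U,R,L-s)\quad(R\neq\emptyset),\qquad\hat\nu_U^\emptyset=1,
\]
and the numbers $\hat T_U(\tau)=\hat\nu_U(\ind(x_S=\tau)f_{\partial U})$ and
$\hat Y_U=\hat\nu_U(f_{\partial U})$. The \emph{candidate} $\hat\mu_U$ is the
Euclidean projection of $\hat T_U/\hat Y_U$ onto the probability simplex if
$\hat Y_U>0$, and the uniform vector otherwise. The array $\hat\nu_U$ does not
depend on the patterns of $\partial U$. All ties below are broken by a fixed rule.

\begin{enumerate}
\item If $s(S)>L$, return the uniform vector.
\item If some extension $U$ has $|U|\le L$ and $\ex(U)>2^{k/2}|U|$, take a smallest
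one and put $s=\lceil2^{-k/2}\ex(U)\rceil$. If $s\le L$, expand $U$ at cost $s$ and
return $\hat\mu_U$. If $s>L$, return the uniform vector.
\item Expand each region $U$ with $s=s(U)\le L$ at cost $s$. \emph{Flag} it if
either of the following holds.
\begin{enumerate}
\item For some $A\subseteq U$ and $\tau$, resampling the patterns of $\partial U$
makes $\hat\nu_U(g_{A,\tau})$ at least its actual value with probability at most
$\exp(-\zeta^{-10}s)$. This probability is computed by enumeration.
\item We have $\tilde Y_U\le e^{-\eta s/4}$ and $\hat Y_U\ge\tilde Y_U/2$. Here
$\tilde Y_U=\tilde\nu_U(f_{\partial U})$, and $\tilde\nu_U$ is a spread law closest
to $\hat\nu_U$ in the norm $\|\cdot\|_*$ of \eqref{eq:star} below. This test is
skipped if there is no spread law.
\end{enumerate}
\item If some region $U$ is flagged, return $\hat\mu_U$ for the first one. Otherwise
return the projection of $\hat T_S/\max(\hat Y_S,e^{-\eta s(S)})$ onto the simplex.
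\end{enumerate}

\subsection{Key Lemmas}

The first lemma is the reason why no assumption on intersections of clauses is
needed.

\begin{lemma}\label{lem:sum}
Let $D$ be a set of clauses and $U$ a set of variables. Suppose $\gamma',p_v\ge0$
satisfy $p_ve^{\gamma'\deg_D(v)/k}\le w$ for all $v\notin U$. Then
\[
\sum_{I\subseteq D}(\gamma')^{|I|}\prod_{v\in\var(I)\setminus U}p_v\le
\exp\big\{\gamma'\deg_D(U)/k+\gamma'w^k|D|\big\}.
\]
\end{lemma}
\begin{proof}
Call the sum $G(D,U)$ and use induction on $|D|$, for all $U$ at once. For $b\in D$,
\[
G(D,U)=G(D\setminus\{b\},U)+\gamma'\Big(\prod_{v\in b\setminus U}p_v\Big)
G(D\setminus\{b\},U\cup b).
\]
With $i=|b\cap U|$, this is at most $1+\gamma'w^{k-i}$ times the claimed bound for
$(D\setminus\{b\},U)$. By convexity in $i$, we have $w^{k-i}\le i/k+w^k$, which
completes the induction.
\end{proof}

Put $\omega(R)=W_{B-U}(R)e^{21\eta|R|}\le1$. For a region $U$ of size $s$ in a tame
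query, Lemma~\ref{lem:sum} gives three bounds, with $R=R(I)$ and sums over
$I\subseteq\partial U$:
\begin{align}
\sum_I\gamma^{|I|}\omega(R)e^{20\eta|R|}&\le2^{|U|}W_B(U)\,e^{\zeta^{50}s}\le e^s,
\label{eq:sumT}\\
\sum_I\gamma^{|I|}2^{-|\var(I)\cap U|}\omega(R)e^{20\eta|R|}&\le e^{\zeta^{50}s},
\label{eq:sumY}\\
\sum_I(16\gamma)^{|I|}W_{B-U}(R)^{16}&\le e^{16s}.\label{eq:sum16}
\end{align}
For \eqref{eq:sumT}, take $p_v=W_{B-U}(v)e^{41\eta}$ and use \eqref{eq:w} and
\eqref{eq:tame}. For \eqref{eq:sumY}, apply the lemma with the empty set in place of
$U$, keeping these $p_v$ off $U$ and taking $p_v=\frac12e^{-\gamma\ex(v)/k}$ on $U$.
For \eqref{eq:sum16}, take $\gamma'=16\gamma$ and $p_v=W_{B-U}(v)^{16}$.

The next lemma contains the cancellation between errors. It also gives a crude bound
on arbitrary events, in terms of the average
\[
\|e\|_\av^2=(1+\gamma/\zeta)^{-|\partial U|}
\sum_{I\subseteq\partial U}(\gamma/\zeta)^{|I|}\|e^{R(I)}\|^2 .
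\]

\begin{lemma}\label{lem:crude}
Fix a set $U$ and an array $e$. The terms $X_I$ in \eqref{eq:X} are orthogonal, and
\begin{equation}\label{eq:orth}
\E_UX_I^2\le\gamma^{|I|}\|e^{R(I)}\|^2,\qquad
\E_U\,e(f_{\partial U})^2\le\sum_I\gamma^{|I|}2^{-|\var(I)\cap U|}\|e^{R(I)}\|^2 .
\end{equation}
Suppose also that $|\partial U|\le2ds$ with $s\ge1$. Then for every
$D\subseteq\partial U$ and every event $\mathcal W$,
\begin{equation}\label{eq:crude}
\E_U\big[\ind_{\mathcal W}\,(1+Y_U^{-2})\,\bar X_D(e)^2\big]\le
\prob_U(\mathcal W)^{1/n}\exp(\zeta^{-2}s)\,\|e\|_\av^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $f_b-1=-(1+\lambda)\theta\,(\ind(x_b=J_b)-2^{-k})$. So $X_I$ depends only on
the patterns of $I$ and is centered in each of them, which gives orthogonality.
Moreover, $X_I$ is obtained by centering
\[
(-(1+\lambda)\theta)^{|I|}\sum_ye^{R(I)}(y)\,
\ind\big((\sigma,y)_b=J_b\ \text{for all }b\in I\big)
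\]
in each pattern, and centering does not increase the second moment. The events in
this sum are disjoint and have probability $2^{-k|I|}$. Since
$(1+\lambda)^2\theta^22^{-k}\le\gamma$, the first bound follows. For the second,
apply the same argument to the product of $e^{R(I)}$ and the uniform law on
$\var(I)\cap U$.

For \eqref{eq:crude} we use Bonami's inequality \cite{Bonami}: if $X$ is a function
of independent uniform bits and $q\ge2$, then
$\|X\|_{L^q}^2\le\sum_T(q-1)^{|T|}\hat X(T)^2$, where the $\hat X(T)$ are its Fourier
coefficients. Choose $q>2$ by $(q-1)^k=1/\zeta$, so that $q$ depends only on $\ve$.
We require $2/q+2/n\le1$. The $X_I$ have disjoint Fourier supports and degrees at
most $k|I|$. Hence
\[
\|X_{\sigma,D}(e)\|_{L^q}^2\le\sum_I(\gamma/\zeta)^{|I|}\|e^{R(I)}\|^2
\le e^{2ks/\zeta}\|e\|_\av^2 ,
\]
and the same bound holds for $\bar X_D(e)$. By Jensen's inequality and
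\eqref{eq:beta},
\[
\E_UY_U^{-n}\le(1+2^{-k}e^{n\beta})^{|\partial U|}\le e^{2k^2s/\zeta}.
\]
Increase $n$ so that $2/q+3/n\le1$. H\"older's inequality with exponents $n$, $n/2$
and $q/2$ now gives \eqref{eq:crude}.
\end{proof}

In Lemmas~\ref{lem:up}, \ref{lem:forced} and \ref{lem:low}, the query is tame and
$U$ is a region of size $s$. We first bound upper deviations.

\begin{lemma}\label{lem:up}
Let $\ell=\zeta^{-40}$. For every boundary law $\nu$, all $A\subseteq U$ and
$D\subseteq\partial U$, and every $\tau$,
\[
\big(\E_U\,\nu(\ind(x_A=\tau)f_D)^\ell\big)^{1/\ell}\le
\Lambda_U(\nu)\,W_D(A)\,e^{\zeta^{50}s}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the family of sets $A$ for which $A\setminus U$ is attached. Put
$p_v=W_{B-U}(v)$ on $U$ and $p_v=W_{B-U}(v)e^{3\eta}$ off $U$. We show by induction
on $|D|$ that, for all $A\in\mathcal A$ and $\tau$, the left side is at most
\begin{equation}\label{eq:upind}
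\Lambda_U(\nu)\exp\big\{\zeta^{100}s+8\ell2^{-k}\zeta^{100}|D|\big\}
\prod_{v\in A}p_ve^{\gamma\deg_D(v)/k}.
\end{equation}
This implies the lemma, since $2^{-k}|D|\le2k^2s$. The case $D=\emptyset$ follows
from the definition of $\Lambda_U$ and \eqref{eq:tame}.

Let $b\in D$, let $T=\nu(\ind(x_A=\tau)f_{D\setminus\{b\}})$, and let $m$ be the
bound \eqref{eq:upind} for $T$. If $|b\setminus A|<2\xi k$, then
$f_b\le1+\lambda\le e^{\gamma|b\cap A|/k}$ by \eqref{eq:gamma}, and we are done.

Otherwise there is $A'\in\mathcal A$ with $A\subseteq A'\subseteq A\cup b$ and
$|A'\setminus A|\ge\xi k$. Indeed, take $A'=A\cup b$ if $b$ has at least $\xi k$
variables outside $A\cup U$, and $A'=A\cup(b\cap U)$ if not. Write $T=\sum_JT_J$
according to the value $J$ of $x_b$, and let $T_*=\max_JT_J$. Apply the induction
hypothesis to the at most $2^k$ extensions of $\tau$ to $A'$. By \eqref{eq:w},
\[
\|T_*\|_{L^\ell}\le2^{k/\ell}mw^{\xi k}\le2m\zeta^{100}.
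\]
If $T=0$, it remains zero when $b$ is added. If $T>0$, it is multiplied by $1+z$,
where $z=\lambda-(1+\lambda)\theta T_{J_b}/T$. Over $J_b$, this variable has mean
zero and second moment at most $4\cdot2^{-k}T_*/T$. As $\ell z\le\ell\lambda\le1$,
we have $(1+z)^\ell\le1+\ell z+\ell^2z^2$. By H\"older's inequality,
\[
\E_U[T^\ell(1+z)^\ell]\le\E_UT^\ell+4\ell^22^{-k}\,\E_U[T^{\ell-1}T_*]
\le m^\ell\big(1+8\ell^22^{-k}\zeta^{100}\big).\qedhere
\]
\end{proof}

Lower deviations are controlled by the second moment alone. For Gaussian disorder,
an inequality of this kind follows from a convexity theorem of Chen \cite{Chen}. Our
discrete version uses Marton's sequential coupling \cite{Marton}.

\begin{lemma}\label{lem:neg}
Let $\nu$ be any fixed probability measure on assignments, $D$ a set of clauses, and
$Y=\nu(f_D)$. Then
\[
\log\E Y^{-n}\le8n^2e^{(n+4)\beta}\big(\log\E Y^2+4^{-k}|D|\big).
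\]
\end{lemma}
\begin{proof}
List the clauses as $b_1,b_2,\dots$, put $u=2^{-k}$, and let $P$ be the uniform law
of the patterns. Let $\pi$ be the law proportional to $Y^{-n}P$, so that
\begin{equation}\label{eq:DV}
\log\E Y^{-n}=-n\,\E_\pi\log Y-\KL(\pi\|P).
\end{equation}
Let $Q=YP$. This is the law of $J$ when $x\sim\nu$ and, given $x$, the patterns have
density $f_D(x)$ with respect to $P$. In this experiment, put
$m_t(\tau)=\prob(x_{b_t}=\tau\mid J_{<t})$. The law of $J_t$ given $J_{<t}$ is
\[
Q_t(\tau)=u(1+\lambda)(1-\theta m_t(\tau)).
\]

Generate $J\sim Q$ and $J'\sim\pi$ one coordinate at a time, coupling $Q_t$
maximally with the conditional law $\pi_t$ of $J'_t$ given $J'_{<t}$. Then draw $x$
from its conditional law given $J$. Given $(J_{\le t},J'_{\le t})$, the remaining
coordinates of $J$ have law $Q(\,\cdot\mid J_{\le t})$. Hence, for $\tau\ne J_t$,
\[
\prob(x_{b_t}=\tau\mid J_{\le t},J'_{\le t})=\frac{m_t(\tau)}{1-\theta m_t(J_t)}
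\le h_t(\tau):=\min(1,e^\beta m_t(\tau)).
\]
The ratio $Y(J')/Y(J)$ is the conditional mean of $f_D(x;J')/f_D(x;J)$, and the
latter is at least $\exp(-\beta\,\#\{t:x_{b_t}=J'_t\ne J_t\})$. Also
$\E_Q\log Y=\KL(Q\|P)\ge0$. Jensen's inequality therefore gives
\[
-n\,\E_\pi\log Y\le\sum_t\E\sum_\tau n\beta h_t(\tau)\,(\pi_t(\tau)-Q_t(\tau))_+ .
\]
We have $(\pi_t-Q_t)_+\le(\pi_t-u)_++u\theta m_t$. For $y,z\ge0$, Young's inequality
gives
\[
z(y-1)_+\le(y\log y-y+1)+(e^z-1-z)\le(y\log y-y+1)+\tfrac12z^2e^z .
\]
Apply this with $y=\pi_t(\tau)/u$ and $z=n\beta h_t(\tau)$. By the chain rule, the
entropy terms add up to $\KL(\pi\|P)$. Using \eqref{eq:DV} and
$\beta\le\theta e^\beta$, we obtain
\[
\log\E Y^{-n}\le2n^2e^{(n+4)\beta}\sum_t\E\Big[\theta^2u\sum_\tau m_t(\tau)^2\Big].
\]
Finally, $Q_t/u-1=(1+\lambda)\theta(u-m_t)$, and $y\log y-y+1\ge(y-1)^2/4$ on
$[0,2]$. Thus
\[
\theta^2u\sum_\tau m_t(\tau)^2\le4\KL(Q_t\|u)+u^2 .
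\]
Sum over $t$ and use $\KL(Q\|P)=\E_Q\log Y\le\log\E Y^2$.
\end{proof}

We need the lower tail bound to survive when some patterns are prescribed. Let
$\mathcal V$ be the family of sets $R(I)$ with $I\subseteq\partial U$ and
$|I|\le3\zeta^{10}s$. For $V\in\mathcal V$, let $D^V$ consist of the clauses of
$\partial U$ with at least $k/4$ variables in $V$. Set $\kappa^V_b=2/\zeta$ for
$b\in D^V$ and $\kappa^V_b=2$ otherwise. We have $|\partial U|\le2ds$ and
$|V|\le3k\zeta^{10}s$. The estimate $\sum_{i\le j}\binom mi\le(em/j)^j$ and
\eqref{eq:tame}, applied to $U\cup V$, give
\begin{equation}\label{eq:V}
|\mathcal V|\le e^s,\qquad\gamma|D^V|\le4\gamma\deg_B(V)/k\le\zeta^9s .
\end{equation}

\begin{lemma}\label{lem:forced}
Let $\nu$ be spread and $Y=\nu(f_{\partial U})$. There is $V\in\mathcal V$ such that,
for every $I\subseteq\partial U$ and every value of the patterns $J_I$,
\[
\E_U[Y^{-n}\mid J_I]\le e^s\prod_{b\in I}\kappa^V_b .
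\]
\end{lemma}
\begin{proof}
Call $b\in\partial U$ \emph{heavy} if $\|\nu^b\|_\infty>\zeta^{10}$. Since $x_U$ is
uniform, a heavy clause has fewer than $k/4$ variables in $U$. Choose a maximal
sequence $b_1,\dots,b_t$ of heavy clauses, each with at least $k/2$ variables outside
$U$ and the earlier clauses. Put $V=R(\{b_1,\dots,b_t\})$. By maximality, every heavy
clause has at least $k/4$ variables in $V$.

To bound $t$, let $N_1$ be the number of indices $i$ for which $x_{b_i}$ takes its
most likely value. Any $j$ of the clauses $b_i$ determine an attached set with at
least $jk/2$ variables. So they all take their most likely values with probability at
most $e^{\zeta^{20}s}\zeta^{100j}$. Therefore
\[
2^{\zeta^{10}t}\le\nu(2^{N_1})\le e^{\zeta^{20}s}(1+\zeta^{100})^t .
\]
It follows that $t\le3\zeta^{10}s$, so $V\in\mathcal V$.

Now fix $J_I$, and let $y=\nu(\prod_{b\in I\setminus D^V}\psi_b)$. These clauses are
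not heavy, so $y\ge e^{-\beta\zeta^{10}|I|}$ by Jensen's inequality. Let $\nu'$ be
the probability measure $y^{-1}\nu\prod_{b\in I\setminus D^V}\psi_b$, and let
$Y'=\nu'(f_{\partial U\setminus I})$. Then $Y\ge e^{-\beta|I\cap D^V|}yY'$. Since
$\nu'\le\nu/y$, Lemma~\ref{lem:up} with $A=\emptyset$ gives
$\|Y'\|_{L^2}\le y^{-1}e^{2\zeta^{20}s}$. By Lemma~\ref{lem:neg} and
\eqref{eq:beta}, the logarithm of $\E_U[Y^{-n}\mid J_I]$ is at most
\[
|I\cap D^V|\log(1/\zeta)+n\beta\zeta^{10}|I|
+8n^2\zeta^{-1}\big(2\beta\zeta^{10}|I|+4\zeta^{20}s+2k^22^{-k}s\big).
\]
The last two terms together are at most $|I|\log2+s$.
\end{proof}

The norm used in Step 3(b) is
\begin{equation}\label{eq:star}
\begin{split}
\|e\|_*^2&=\sum_{I\subseteq\partial U}a(I)\|e^{R(I)}\|^2,\\
a(I)&=e^{-19s}\Big(\gamma^{|I|}e^{20\eta|R(I)|}
+W_{B-U}(R(I))^{16}\sum_{V\in\mathcal V}\prod_{b\in I}8\gamma\kappa_b^V\Big).
\end{split}
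\end{equation}
It does not depend on the patterns. Split $I$ into $I\setminus D^V$ and $I\cap D^V$,
and use $W_{B-U}(v)\le1$. Then \eqref{eq:sum16} and \eqref{eq:V} give
\begin{equation}\label{eq:sumV}
\sum_IW_{B-U}(R(I))^{16}\prod_{b\in I}8\gamma\kappa^V_b\le
e^{16s}(1+16\gamma/\zeta)^{|D^V|}\le e^{17s}.
\end{equation}
Together with \eqref{eq:sumT}, this shows that
\begin{equation}\label{eq:anorm}
\sum_Ia(I)\,\omega(R(I))\le1 .
\end{equation}

Our bound on lower deviations is too weak to pay for the loss in \eqref{eq:crude}.
The next lemma is the substitute.

\begin{lemma}\label{lem:low}
Let $\nu$ be spread, $Y=\nu(f_{\partial U})$, and $e$ a fixed array. Then
$\prob_U(Y\le e^{-\eta s/4})\le e^{-Ks}$, and
\[
\E_U\big[\ind(Y\le e^{-\eta s/4})\,Y^{-2}\bar X(e)^2\big]\le e^{-Ks}\|e\|_*^2 .
\]
\end{lemma}
\begin{proof}
For large $n$, the first claim follows from Lemma~\ref{lem:forced} with
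$I=\emptyset$. By convexity it suffices to prove the second for each $X_\sigma(e)$.
Fix $t\ge\eta s/4$, and put
\[
G=\ind(Y\le e^{-t}),\qquad m=\frac{3t+(K+21)s}{20\eta}\ge s .
\]
Split $X_\sigma(e)=X_\le+X_>$ according to whether $|R(I)|\le m$. By \eqref{eq:orth}
and \eqref{eq:star},
\[
\E_UX_>^2\le e^{19s-20\eta m}\|e\|_*^2=e^{-3t-(K+2)s}\|e\|_*^2 .
\]

For $X_\le$ we use the triangle inequality. We have
$|f_b(x)-1|\le\chi_b(x):=\lambda+(1+\lambda)\theta\,\ind(x_b=J_b)$. Both
$\E\chi_b(x)$ and $\E\chi_b(x)\chi_b(x')$ are at most $4\gamma$. Condition on
$J_{I\cup I'}$ and apply Lemma~\ref{lem:forced} with Markov's inequality. This gives
\[
\E_U\big[G|X_I||X_{I'}|\big]\le e^{s-nt}\|e^{R(I)}\|_1\|e^{R(I')}\|_1
\prod_{b\in I\cup I'}4\gamma\kappa_b^V .
\]
When $|R(I)|,|R(I')|\le m$, the product of the two norms is at most
$2^{m-1}(\|e^{R(I)}\|^2+\|e^{R(I')}\|^2)$. Use symmetry, and sum separately over
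$I'\cap I$ and $I''=I'\setminus I$. We get
\[
\E_U[GX_\le^2]\le e^{s-nt}2^m
\Big(\sum_{|R(I)|\le m}\|e^{R(I)}\|^2\prod_{b\in I}8\gamma\kappa^V_b\Big)
\Big(\sum_{|R(I'')|\le m}\ \prod_{b\in I''}4\gamma\kappa^V_b\Big).
\]
By \eqref{eq:tame} applied to $U\cup R$, we have $W_{B-U}(R)\ge e^{-m}$ when
$|R|\le m$. So the first bracket is at most $e^{16m+19s}\|e\|_*^2$. The second is at
most $e^{16m+17s}$, by \eqref{eq:sumV}. Hence
$\E_U[GX_\le^2]\le e^{70m-nt}\|e\|_*^2$.

Since $s\le4t/\eta$, we can choose $n=n(\ve)$ so that $nt\ge70m+3t+(K+2)s$ for all
$t\ge\eta s/4$. Then $\E_U[GX_\sigma(e)^2]\le4e^{-3t-(K+2)s}\|e\|_*^2$. Multiply by
$e^{2t+2}$ and sum over $t=\eta s/4+j$, $j=0,1,\dots$
\end{proof}

We now identify the witnesses. A query is \emph{typical} if
\[
Y_S\ge e^{-\eta s(S)}\qquad\text{and}\qquad
\|\mu_B^S\|_\infty\le W_B(S)e^{3\eta s(S)} .
\]
For a region $U$ of size $s$ and $A\subseteq U$, put
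$t_A=\Lambda_U(\nu_U)W_{D_A}(A)e^{\zeta^{21}s/2}$. We call $U$
\begin{itemize}
\item a \emph{low witness} if $\nu_U$ is spread and $Y_U\le e^{-\eta s/2}$;
\item a \emph{high witness} if $\nu_U(g_{A,\tau})\ge t_Ae^{\zeta^{21}s/2}$ for one of
the at most $3^s$ pairs $(A,\tau)$.
\end{itemize}
For a tame query, Lemma~\ref{lem:up} and Markov's inequality give
\begin{equation}\label{eq:high}
\prob_U\{\nu_U(g_{A,\tau})\ge t_A\}\le\exp(-\zeta^{-18}s).
\end{equation}

\begin{lemma}\label{lem:witness}
Let the query be tame. If it is not typical, then some region is a witness. There
are at most $e^{s/\xi}$ regions of size $s$, and the probability that some region of
size at least $s$ is a witness is at most $3e^{-10s}$.
\end{lemma}
\begin{proof}
Write $\Lambda_U=\Lambda_U(\nu_U)$ and $\Pi(U)=\log(\Lambda_U/Y_U)-\eta s(U)$.
Suppose that the query is not typical and $S$ is not a high witness. Then
$\Pi(S)>0$. This is immediate if $Y_S<e^{-\eta s(S)}$. In the other case it follows
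from
\[
W_B(S)e^{3\eta s(S)}Y_S<\max_\tau\nu_S(g_{S,\tau})<\Lambda_SW_B(S)e^{\eta s(S)} .
\]
Let $U$ be a region maximizing $\Pi$, and let $s=s(U)$. If $\nu_U$ is spread, then
$\Pi(U)>0$ gives $Y_U\le e^{-\eta s/2}$, so $U$ is a low witness.

Otherwise, let $(A,\tau)$ attain the maximum defining $\Lambda_U$. By
\eqref{eq:tame},
\[
e^{\zeta^{20}s}<\Lambda_U\le2^{|A|}e^{\zeta^{100}(s+|A|)},
\]
so $|A|\ge\zeta^{20}s$. Consider the region $U'=U\cup A$. Relative to $U'$, the set
$D_A$ consists of the clauses of $B-U$ that meet $A$, so $W_{D_A}(A)=W_{B-U}(A)$.
Since $\Pi(U')\le\Pi(U)$,
\[
\nu_{U'}(g_{A,\tau})=\nu_U^A(\tau)\frac{Y_{U'}}{Y_U}
=W_{D_A}(A)e^{3\eta|A|}\frac{\Lambda_UY_{U'}}{Y_U}
\ge\Lambda_{U'}W_{D_A}(A)e^{2\eta|A|}.
\]
As $2\eta|A|\ge\zeta^{21}(s+|A|)$, the region $U'$ is a high witness.

To count the regions $S\cup\var(I)$ of size $s$, repeatedly take the first
unexamined clause that meets $S$ or an accepted clause, and accept it if it lies in
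$I$. At most $2ds$ clauses are examined and at most $s/(\xi k)$ are accepted. There
are at most $(2e\xi kd)^{s/(\xi k)}\le e^{s/\xi}$ outcomes. By Lemma~\ref{lem:low}
and \eqref{eq:high}, each region of size $s$ is a witness with probability at most
$2e^{-Ks}$. Summing over sizes finishes the proof.
\end{proof}

The last lemma bounds the error of the recursion. Variables of high degree enter
through
\[
\Gamma_B(S)=\max_{U\ {\rm extension}}
\exp\big\{2^{-k/4}\ex(U)-\eta|U\setminus S|\big\}\ \ge1 .
\]

\begin{lemma}\label{lem:error}
For every hypergraph $H$, every query $(B,S)$ and every integer $L\ge0$,
\begin{equation}\label{eq:goal}
\E\|\Est(B,S,L)-\mu_B^S\|^2\le W_B(S)e^{20\eta|S|}\,\Theta,\qquad
\Theta:=\Gamma_B(S)e^{20\eta k-\eta L}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $L$. The squared error never exceeds $2$.

Suppose $U$ is expanded at cost $s$; in both Steps 2 and 3 we have $s\ge|U|$. Let
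$e=\hat\nu_U-\nu_U$. This array is independent of the patterns of $\partial U$, and
$e^\emptyset=0$. If $U'$ is an extension for the query $(B-U,R)$, then it is disjoint
from $U$, and $U\cup U'$ is an extension for $(B,S)$. Hence
\[
\Gamma_{B-U}(R)\le\Gamma_B(S)\exp\{\eta|U|+\eta|R|-2^{-k/4}\ex(U)\},
\]
and the induction hypothesis gives
\begin{equation}\label{eq:child}
\E\|e^R\|^2\le\omega(R)\,\Theta\exp\{2\eta s-2^{-k/4}\ex(U)\}.
\end{equation}

Put $T_U=Y_U\mu_B^S$. For $y>0$,
\begin{equation}\label{eq:ratio}
\hat T_U/y-\mu_B^S=\big(\hat T_U-T_U-(y-Y_U)\mu_B^S\big)/y .
\end{equation}
Both $\|\hat T_U-T_U\|$ and $|\hat Y_U-Y_U|$ are at most $\bar X(e)$, and projection
onto the simplex does not increase the error. Therefore
\begin{equation}\label{eq:cand}
\|\hat\mu_U-\mu_B^S\|\le\frac{2\bar X(e)}{\hat Y_U}\ \text{ if }\hat Y_U>0,\qquad
\|\hat\mu_U-\mu_B^S\|\le\frac{4\bar X(e)}{Y_U}\ \text{ always}.
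\end{equation}
For the second bound, note that $\hat Y_U<Y_U/2$ implies $\bar X(e)\ge Y_U/2$.

\medskip\noindent\emph{Queries that are not tame.}
Let $U$ be a smallest extension with $\ex(U)>2^{k/2}|U|$, selected as in Step 2, and
let $s=\lceil2^{-k/2}\ex(U)\rceil$. Then
\[
|\partial U|\le2ds,\qquad W_B(S)\ge e^{-s},\qquad2^{-k/4}\ex(U)\ge2^{k/4}s/2 .
\]
If $L<s+k$, the factor $\Gamma_B(S)$ makes the right side of \eqref{eq:goal} larger
than $2$. Otherwise Step 2 returns $\hat\mu_U$. By \eqref{eq:cand}, \eqref{eq:crude}
and \eqref{eq:child}, its mean squared error is at most
\[
16\,\Theta\exp\{\zeta^{-2}s+2\eta s-2^{k/4}s/2\}\le e^{-s}\Theta\le W_B(S)\Theta .
\]

\medskip\noindent\emph{Tame queries.}
Write $s_0=s(S)$ and $W=W_B(S)$, so that $W\ge e^{-s_0}$. If $L<s_0$, the output is
uniform and its squared error is at most $\|\mu_B^S\|_\infty$. By
Lemma~\ref{lem:witness}, this has mean at most $We^{3\eta s_0}+3e^{-10s_0}$, which
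implies \eqref{eq:goal}.

Now let $L\ge s_0$. By Lemma~\ref{lem:witness}, at least one of three things occurs:
some region is flagged; some witness is not flagged; or the query is typical and no
region is flagged. We bound their contributions in turn. For each region of size
$s\le L$, \eqref{eq:child} and \eqref{eq:anorm} give
\[
\E\|e\|_\av^2\le e^s\Theta,\qquad\E\|e\|_*^2\le e^s\Theta .
\]

(i) \emph{A flagged region $U$.} Test (a) holds with $\prob_U$-probability at most
$3^s\exp(-\zeta^{-10}s)$, whatever the array $\hat\nu_U$ is. By \eqref{eq:cand} and
\eqref{eq:crude}, the $\E_U$-mean of $\|\hat\mu_U-\mu_B^S\|^2$ on this event is at
most $e^{-Ks}\|e\|_\av^2$. If test (b) holds, \eqref{eq:cand} bounds the error by
$4\bar X(e)/\tilde Y_U$. The law $\tilde\nu_U$ is spread and independent of the
patterns of $\partial U$. So Lemma~\ref{lem:low} bounds the corresponding mean by
$16e^{-Ks}\|e\|_*^2$.

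(ii) \emph{An unflagged witness $U$ of size $s\le L$.} Suppose first that $U$ is a
low witness, and put $\tilde e=\tilde\nu_U-\nu_U$. As $\nu_U$ is spread,
$\|\tilde e\|_*\le2\|e\|_*$. If $\hat Y_U$ and $\tilde Y_U$ were both within $Y_U/3$
of $Y_U$, test (b) would hold. Hence
\[
9\,Y_U^{-2}\big(\bar X(e)^2+\bar X(\tilde e)^2\big)\ge1 .
\]
By Lemma~\ref{lem:low} applied to $\nu_U$, this case has $\prob_U$-probability at
most $45e^{-Ks}\|e\|_*^2$.

Suppose next that $U$ is a high witness through $g=g_{A,\tau}$. Since
$t_A\ge e^{-s}$, we have $\nu_U(g)\ge t_A+e^{-2s}$. If $|e(g)|\le e^{-2s}/2$, then by
\eqref{eq:high} and Markov's inequality the probability computed in test (a) is at
most
\[
\exp(-\zeta^{-18}s)+4e^{4s}\,\E_U\,e(g)^2 .
\]
Since $U$ is not flagged, it follows in either case that
\[
8\exp(4s+\zeta^{-10}s)\big(e(g)^2+\E_U\,e(g)^2\big)\ge1 .
\]
Integrate the left side over the event $\{\nu_U(g)\ge t_A\}$, using \eqref{eq:crude}
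and \eqref{eq:high}, and sum over $(A,\tau)$. This case has $\prob_U$-probability at
most
\[
16\cdot3^s\exp\big\{(4+\zeta^{-10}+\zeta^{-2}-\zeta^{-18}/n)s\big\}\|e\|_\av^2
\le e^{-Ks}\|e\|_\av^2 .
\]

Through (i) and (ii), a region of size $s\le L$ contributes at most
$e^{(2-K)s}\Theta$ to the mean squared error. Witnesses of size above $L$ contribute
at most $6e^{-10L}\le e^{-8s_0}\Theta$. By the count in Lemma~\ref{lem:witness}, the
total so far is at most $3e^{-8s_0}\Theta\le W\Theta/2$.

(iii) \emph{A typical query with no flag.} Take $U=S$ and
$y=\max(\hat Y_S,e^{-\eta s_0})$ in \eqref{eq:ratio}. Typicality gives
$|y-Y_S|\le|\hat Y_S-Y_S|$ and $\|\mu_B^S\|^2\le We^{3\eta s_0}$. So the squared
error is at most
\[
2e^{2\eta s_0}\Big(\|\hat T_S-T_S\|^2+We^{3\eta s_0}(\hat Y_S-Y_S)^2\Big).
\]
We bound the mean of this expression over all patterns, using \eqref{eq:orth} and
$\|\hat T_S-T_S\|^2=4^{-|S|}\sum_\sigma X_\sigma(e)^2$. Only terms with
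$R=R(I)\ne\emptyset$ are nonzero. For these, $|R|+|S|\ge\max(k,|S|)\ge s_0/2$, so we
may insert the factor $e^{20\eta(|R|+|S|)-10\eta s_0}\ge1$. Then \eqref{eq:child},
\eqref{eq:sumT} and \eqref{eq:sumY} show that $W^{-1}\E\|\hat T_S-T_S\|^2$ and
$\E(\hat Y_S-Y_S)^2$ are each at most
\[
\Theta\exp\{20\eta|S|-8\eta s_0+\zeta^{50}s_0\}.
\]
This case therefore contributes at most
$4e^{-2\eta s_0}We^{20\eta|S|}\Theta$. Since $s_0\ge k$, that is at most half of the
right side of \eqref{eq:goal}.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

List the clauses as $b_1,\dots,b_M$, and let $B_t=\{b_1,\dots,b_{t-1}\}$. Adding them
one at a time gives
\begin{equation}\label{eq:tele}
\log Z(\beta,F)=N\log2+\sum_{t=1}^M\log\big(1-\theta\,\mu_{B_t}^{b_t}(J_{b_t})\big).
\end{equation}
Define $\Phi(\beta,F)$ by replacing $\mu_{B_t}^{b_t}$ with $\Est(B_t,b_t,L)$.

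Every extension for $(B_t,b_t)$ is connected in $H$. The hypothesis on $H$ and the
inequality $2^{-k/4}k^3\le\eta$ therefore give $\Gamma_{B_t}(b_t)\le e^{\eta k}N$.
The map $z\mapsto\log(1-\theta z)$ is $e^\beta$-Lipschitz on $[0,1]$. By
Lemma~\ref{lem:error},
\[
\E|\Phi(\beta,F)-\log Z(\beta,F)|\le Me^{\beta+k}\sqrt N\,e^{-\eta L/2}.
\]
The hypothesis also gives $M=O_k(N\log N)$. So the right side is at most $\delta^2$
for some $L=O_{k,\ve}(\log(N/\delta))$, and Markov's inequality gives the stated
guarantee.

It remains to bound the running time. Implied constants depend on $k$ and $\ve$.
Step 2 lists extensions in order of cardinality, adding one variable at a time, and
stops at the first one with too much excess. Until then every listed set $U$ meets
at most $2d|U|$ clauses, so only $e^{O(L)}$ sets are listed. Every set expanded at
cost $s$ meets at most $2ds$ clauses. Hence one call makes $e^{O(s)}$ recursive calls
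with budget $L-s$, for each $1\le s\le L$, and the recursion tree has $e^{O(L)}$
nodes. Test (a) enumerates $e^{O(s)}$ choices of patterns. Each projection is a
convex quadratic program with $e^{O(s)}$ variables and constraints, and such programs
are solvable in polynomial time \cite{KTK}.

The irrational thresholds and coefficients in Steps 3 and 4 do not depend on the
patterns. Round them to relative precision $e^{-2s}$, rounding the bounds that define
spread laws up and the cutoff in Step 4 down. Each estimate in which they occur has
more slack than this. The rest is exact rational arithmetic, and an expansion at cost
$s$ multiplies bit lengths by $e^{O(s)}$. The total time is
$e^{O(L)}{\rm poly}(N)=(N/\delta)^{O(1)}$. \qed

\subsection{Proofs of Theorems \ref{thm:random} and \ref{thm:decay}}

Both follow from the results above by short arguments, given in Appendix~\ref{app}.

\section{Discussion and Future Work}\label{sec:disc}

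For large $k$ and $\beta\le ck$, random negations alone make the partition function
approximable up to degree $(1-\ve)k2^k\log2$. This gives one form of the extension to
non-random formulas proposed in \cite{MS}, with a multiplicative guarantee.

The main case left open is $ck<\beta\le\infty$. Our bounds on negative moments use
the softness of the clauses. With hard clauses, the partition function can vanish
with high probability well inside our range of degrees: take many disjoint $k$-sets,
each listed $2^k$ times. An algorithm for that case would also have to handle regions
that are almost unsatisfiable. For fixed $\beta$ we do not claim that the bound
\eqref{eq:d} is optimal. Theorem~\ref{thm:decay} shows that correlation decay fails
above $k2^k\log2$ at low temperature, but it is not a hardness result. Finally, the
exponent of our running time grows rapidly with $k$.

\appendix
\section{Proofs of Theorems \ref{thm:random} and \ref{thm:decay}}\label{app}

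\noindent{\bf Proof of Theorem \ref{thm:random}.}
Apply Theorem~\ref{thm:main} with $\ve/2$ in place of $\ve$. The corresponding $d$
satisfies $k\alpha\le(1-\ve/2)d$. It suffices to show that $H$ has essential degree
at most $d$ with probability at least $1-1/N$.

A connected set $U$ lies in $\{v\}\cup\var(I)$ for some $v\in U$ and some family $I$
of $j\le|U|-1$ clauses, such that the intersection graph of $\{v\}$ and these clauses
is connected. Count spanning trees of that graph. The expected number of such pairs
$(v,I)$ with $|I|=j$ is at most
\[
N\binom Mj(j+1)^{j-1}(k^2/N)^j\le N(e\alpha k^2)^j .
\]
Moreover, $\ex(U)=\deg_H(U')-d|U'|$ for one of the at most $2^{kj+1}$ subsets $U'$ of
$\{v\}\cup\var(I)$.

Condition on the clauses of $I$, fix $U'$, and put $t=\ve/(2k)$. By convexity, each
other clause $b$ satisfies $\E e^{t|b\cap U'|}\le1+(e^{tk}-1)|U'|/N$. Since
$\alpha(e^{tk}-1)\le td$, the conditional mean of $\exp\{t(\deg_H(U')-d|U'|)\}$ is at
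most $e^{tkj}\le e^j$. The probability that some connected $U$ has
$\ex(U)>k^3(|U|+\log N)$ is therefore at most
\[
\sum_{j\ge0}2N\,(e^2\alpha k^22^k)^j\exp\Big\{-\frac{\ve k^2}2(j+1+\log N)\Big\}
\le\frac1N .
\]
This proves the theorem. \qed

\vspace{.1in}
\noindent{\bf Proof of Theorem \ref{thm:decay}.}
If the maximum degree is at most $d$, all excesses vanish and $\Gamma_B(S)=1$. By
induction on $L$, the output of $\Est(B,S,L)$ depends only on the clauses that contain
a variable within distance $L$ of $S$. Thus $\Est(H,S,r)=\Est(H(S,r),S,r)$. Applying
Lemma~\ref{lem:error} to both formulas gives
$\rho_r(d)\le2e^{20\eta k-\eta r/2}$. This proves the first claim and the lower
bound on $d_{\rm c}$.

For the upper bound we use the negative entropy argument familiar from the random
energy model \cite{Derrida}. Fix $\ve\in(0,1/2]$, and let $\beta=\beta_k$ and
$\Delta=\lceil(1+\ve)k2^k\log2\rceil$. There are $\Delta$-regular $k$-uniform
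hypergraphs whose incidence graphs have arbitrarily large girth \cite{FLS}. For these,
$M=\Delta N/k$. Choose a constant $\beta'$ with $(1-e^{-\beta'})(1+\ve)\ge1+\ve/2$.
For $\beta\ge\beta'$ we have $Z(\beta,F)\le Z(\beta',F)^{\beta/\beta'}$. So, for large
$k$,
\begin{equation}\label{eq:rem}
\E\log Z(\beta,F)\le\frac\beta{\beta'}\log\E Z(\beta',F)
\le-\frac{\beta\ve\log2}{2\beta'}\,N<-4N .
\end{equation}

Now consider a rooted tree formula with degrees at most $\Delta$. The log-odds of its
root is $h=\sum_b\pm u_b$, with independent uniform signs, where
\[
u_b=-\log\Big(1-\theta\prod_jp_j\Big)\le\beta\prod_jp_j .
\]
Here $p_j$ is the probability, in its own subtree, that the $j$th child of $b$ takes
the value prescribed by $J_b$. These $k-1$ numbers are independent. If the log-odds
of the children satisfy $\E h_j^2\le1$, then
$\E p_j^2=\frac14(1+\E\tanh^2(h_j/2))\le\frac5{16}$, and so
$\E h^2\le\Delta\beta^2(5/16)^{k-1}\le1$. By induction, $\E h^2\le1$ on every such
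tree.

Suppose $\rho_r(\Delta)\to0$, and fix $r$ with $e^\beta\rho_r(\Delta)\le2^{-k}$.
Take the girth large compared with $r$. In \eqref{eq:tele}, replace $B_t$ by
$B_t(b_t,r)$. This changes the mean of each term by at most $2^{-k}$. The variables
of $b_t$ now lie in separate trees. The probability $z$ of the pattern $J_{b_t}$
therefore satisfies $\E z=2^{-k}$ and $\E z^2\le(5/16)^k$. Since
$-\log(1-\theta z)\le z+\beta z^2$, we obtain
\[
\E\log Z(\beta,F)\ge-3M2^{-k}\ge-4N .
\]
This contradicts \eqref{eq:rem}. As $\rho_r$ is nondecreasing in the degree bound,
$d_{\rm c}(k,\beta_k)\le\Delta$ for all large $k$. \qed

\end{document}
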